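\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[a4paper, total={5.7in, 8in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp amplitude laws for traveling waves of the suspension bridge equation and nonexistence of Swift-Hohenberg kinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the possible amplitudes of the homoclinic traveling waves of the suspension bridge equation $u''''+c^2u''+e^u-1=0$ at both ends of the speed range $0<c<\sqrt2$. As $c\to\sqrt2$, every wave has amplitude $(\sqrt{72/5}+o(1))\sqrt{2-c^2}$. No smallness, symmetry or bound on the number of humps is assumed. The proof confines the whole unstable manifold of the rest state by an invariant torus. The same argument shows that the stationary Swift-Hohenberg equation has no kinks in a nonempty open part of its saddle-focus range. As $c\to0$, the amplitudes multiplied by $c^4$ accumulate exactly at an explicit sequence indexed by the roots of $\tan\ell=\ell$. In particular, the least amplitude is $(15.698\ldots+o(1))c^{-4}$, while the best known lower bound was $(4-o(1))c^{-4}$. Finally, we prove that every sufficiently small speed carries waves of arbitrarily large amplitude.
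\end{abstract}

\section{Introduction}

This paper determines how large and how small the traveling waves of a suspended beam can be when their speed is near either end of its range. The deflection $v=v(t,X)$ of the beam is modeled by
\begin{equation*}
\partial_t^2v+\partial_X^4v+f(v)=0 .
\end{equation*}
McKenna and Walter \cite{MW} took the restoring force $f(v)=\max\{v,-1\}$, and Chen and McKenna \cite{CM} introduced the smooth version $f(v)=e^v-1$. For the latter, the ansatz $v(t,X)=u(X-ct)$ gives
\begin{equation}\label{eq:SB}
u''''+c^2u''+e^u-1=0 .
\end{equation}
By a \emph{wave} we mean a nonzero solution which tends to $0$ at $\pm\infty$. Its \emph{amplitude} is $\|u\|_\infty$. We take $0<c<\sqrt2$, so that the rest state is a saddle-focus.

Waves were found for almost every such $c$ in \cite{SvdB}, for all small $c$ in \cite{SW}, and for $c^2\in[0.5,1.9]$ in \cite{BBLM}. They are far from unique: at $c=1.3$ there are at least $36$ of them \cite{BHMP}. Since \cite{CM}, computations have suggested that amplitudes blow up as $c\to0$ and vanish as $c\to\sqrt2$ (see also \cite{ABL,BBLM}). The problem is to decide whether this holds for all waves, and at which rates.

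At small speeds, Lazer and McKenna \cite{LM} proved the blow-up for the piecewise linear force. Karageorgis and Stalker \cite{KS} then obtained a lower bound for general $f$, which for both forces above is $(4-o(1))c^{-4}$. Near $c=\sqrt2$, bifurcation theory produces small waves \cite{IP}. Being local, it does not exclude large ones, and we know of no earlier upper bound that is valid for all waves of \eqref{eq:SB}.

We answer the question at both ends. As $c\to\sqrt2$, all waves of \eqref{eq:SB} satisfy
\[
\|u\|_\infty=\Big(\sqrt{72/5}+o(1)\Big)\sqrt{2-c^2},
\]
uniformly in $u$ (Theorem \ref{thm:fast}). As $c\to0$, the finite limit points of $c^4\|u\|_\infty$ form an explicit sequence $M_1<M_2<\dots$ (Theorem \ref{thm:slow}). The optimal constant in the lower bound is therefore
\[
M_1=\tfrac12\Big(1+\sqrt{1+\ell_1^2}\Big)^2=15.698\ldots,
\]
where $\ell_1$ is the first positive root of $\tan\ell=\ell$. There is no upper bound at this end, since the amplitudes are unbounded at each small fixed speed (Theorem \ref{thm:large}).

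Our analysis of fast waves also settles a question about the stationary Swift-Hohenberg equation
\begin{equation}\label{eq:SH}
U''''+\lambda U''+U^3-U=0 .
\end{equation}
The states $U=\pm1$ are saddle-foci for $|\lambda|<\sqrt8$, and a solution joining them is called a \emph{kink}. Kinks exist for all $\lambda\le0$ \cite{PT} and for a range of small positive $\lambda$ \cite{Bon,BSTT,SvdB}. Much less is known for larger $\lambda$, as discussed in \cite{BH,BS}. To our knowledge it was open whether kinks persist up to $\lambda=\sqrt8$. We prove that they do not (Theorem \ref{thm:kink}).

Near $c=\sqrt2$ we use Moser's twist theorem \cite{Moser}. The use of invariant tori at this resonance is not new. They give stability of the equilibrium at the bifurcation point itself \cite{LMa,MPY}, and they were used in \cite{Bardin} to study motions near $L_4$ at and around Routh's mass ratio. Here we work on the unstable side and place the tori arbitrarily close to the separatrix, which yields the sharp constant. The normal form involved is classical \cite{GG,IP}, and we derive it for completeness.

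Near $c=0$ the equation degenerates into an obstacle problem. Its solutions consist of the explicit arcs that also appear in the construction of \cite{MW}. We find true waves near these approximate ones by shooting along the unstable manifold, in the tradition of \cite{AT,PT}. The shooting is controlled by a monotone quantity of the kind used in \cite{GP}.

Section \ref{sec:setup} fixes the hypotheses and describes the limit profiles. Fast waves are studied in Section \ref{sec:fast} and slow waves in Section \ref{sec:slow}. Section \ref{sec:large} contains the construction of large waves. The four theorems are stated and proved in Section \ref{sec:results}, and the normal form is computed in the Appendix.

\section{Set-up}\label{sec:setup}

\subsection{The profile equation}

We work with
\begin{equation}\label{eq:ODE}
u''''+\beta u''+f(u)=0,\qquad \beta=c^2\in(0,2).
\end{equation}
Throughout, $f$ is locally Lipschitz on $\R$ and smooth near $0$, with $f(u)=u+au^2+bu^3+O(u^4)$. Our results use one of the following two hypotheses.
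\begin{itemize}
\item[(A)] The number $\gamma:=\frac{38}{9}a^2-3b$ is positive.
\item[(B)] The function $f$ is convex and $f(u)\to-1$ as $u\to-\infty$.
\end{itemize}
The force $e^u-1$ satisfies both, with $\gamma=5/9$. The force $\max\{u,-1\}$ satisfies (B).

With $F(u):=\int_0^uf$, equation \eqref{eq:ODE} has the first integral
\begin{equation}\label{eq:energy}
E:=u'u'''-\tfrac12(u'')^2+\tfrac\beta2(u')^2+F(u).
\end{equation}
It is a Hamiltonian system with Hamiltonian $-E$ and canonical one-form
\begin{equation}\label{eq:form}
\varpi:=u''\,du'-(u'''+\beta u')\,du .
\end{equation}
On any interval $I$ of length one we have
\begin{equation}\label{eq:local}
\|u\|_{C^3(I)}\le C\big(\|u\|_{L^\infty(I)}+\|u''''+\beta u''\|_{L^1(I)}\big).
\end{equation}
This follows from variation of constants and the equivalence of norms on the kernel of $\partial^4+\beta\partial^2$. Hence, if a solution tends to $0$ at $-\infty$, so do its first three derivatives. It then lies on the unstable manifold $W^u\subset\R^4$ of the origin, and $E=0$.

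The equation is also reversible. If a nonzero solution on $W^u$ satisfies
\begin{equation}\label{eq:sym}
u'(x_*)=u'''(x_*)=0
\end{equation}
at some point $x_*$, then it is even about $x_*$, and is therefore a wave.

\subsection{Rescaling at small speeds}

Assume (B). Then $f$ is nondecreasing, $f(u)\ge\max\{u,-1\}$, and $f(u)<0$ for $u<0$. We set $\delta:=c^4$ and $w(x):=\delta u(x/c)$, so that
\begin{equation}\label{eq:w}
w''''+w''=1-\mu,\qquad \mu:=1+f(w/\delta).
\end{equation}
Here $\mu\ge\max\{w/\delta,0\}$, and $\mu<1$ wherever $w<0$. On $W^u$ the relation $E=0$ becomes
\begin{equation}\label{eq:wenergy}
w'w'''-\tfrac12(w'')^2+\tfrac12(w')^2+\delta F(w/\delta)=0 .
\end{equation}
Let $k(x):=x-\sin x$ and
\begin{equation*}
w_s(x):=\frac{x^2}{2}+\cos x-1-sk(x)=\int_0^x\big(1-\cos(x-y)\big)(y-s)\,dy .
\end{equation*}
The integral shows that $w_s<0$ on $(0,s]$. If $(w',w'',w''')(0)=(p,q,-s)$, variation of constants gives
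\begin{equation}\label{eq:voc}
w(x)=w(0)+px+q(1-\cos x)+w_s(x)-\int_0^xk(x-y)\mu(y)\,dy .
\end{equation}
The last integral is nonnegative. So $w$, and with it $\mu$, is bounded above on bounded intervals, and all solutions are global. Moreover,
\begin{equation}\label{eq:compare}
w\le w_s\ \text{ on }[0,\infty)\qquad\text{if } w(0)=0,\ p\le0,\ q\le0 .
\end{equation}
We shall shoot from the set
\[
\mathcal S:=\{(p,q,s):\ p<0,\ q<0,\ (0,p,q,-s)\in W^u\}.
\]

\subsection{The limit profiles}

Let $\ell_1<\ell_2<\dots$ be the positive roots of $\tan\ell=\ell$. We define
\begin{equation}\label{eq:profiles}
W_j(x):=\begin{cases}\dfrac{x^2-\ell_j^2}{2}-1+\dfrac{\cos x}{\cos\ell_j}&\text{for }|x|\le\ell_j,\\[2mm]0&\text{otherwise,}\end{cases}
\qquad M_j:=\|W_j\|_\infty .
\end{equation}
Comparing Cauchy data at $-\ell_j$ gives $W_j(x)=w_{\ell_j}(x+\ell_j)$ for $|x|\le\ell_j$. Since $W_j$ is even, it is negative on $(-\ell_j,\ell_j)$.

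Put $m_j:=1/|\cos\ell_j|=(1+\ell_j^2)^{1/2}$. Then $\frac12(m_j-1)^2\le M_j\le\frac12(m_j+1)^2$, with equality on the right when $\cos\ell_j<0$, that is, for odd $j$. From $\ell_j=j\pi+\arctan\ell_j$ we get $m_{j+1}>\ell_j+\pi>m_j+2$. Thus $M_j$ increases strictly to infinity. Numerically, $M_1\approx15.70$, $M_2\approx34.26$ and $M_3\approx71.40$.

\section{Confinement of fast waves}\label{sec:fast}

In this section we assume (A). We write
\[
\beta=2-4\eps^2,\qquad \alpha(\beta):=\sqrt{8(2-\beta)/\gamma}.
\]
The symbol $O(\eps^j)$ stands for $\eps^j$ times a function that is smooth in all variables, up to and including $\eps=0$.

\subsection{Normal form}

The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:nf}
For small $\eps>0$ there are coordinates $\zeta=(Q,P)\in\C^2$, $|\zeta|\le2$, on a neighborhood of the origin of $\R^4$, in which the origin is $\zeta=0$ and \eqref{eq:ODE} reads
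\begin{equation}\label{eq:nf}
\zeta'=i\zeta+\eps X(\zeta)+O(\eps^2),\qquad X(Q,P):=(P,\;Q-2|Q|^2Q).
\end{equation}
The remainder vanishes at $\zeta=0$. Furthermore,
\begin{equation}\label{eq:nf2}
u=\alpha(\beta)\big(\Re Q+O(\eps)\big),\qquad -\frac{\gamma E}{64\eps^3}=\Im(\bar QP)+O(\eps).
\end{equation}
\end{lemma}

The field $X$ commutes with rotations, so
\begin{equation}\label{eq:rot}
(e^{-ix}\zeta)'=\eps X(e^{-ix}\zeta)+O(\eps^2).
\end{equation}
Both $X$ and the rotations preserve
\[
K:=|P|^2-|Q|^2+|Q|^4 ,
\]
so $K'=O(\eps^2)$ along solutions. Since $|\zeta|^2\le K+1$, the set $\{K\le1\}$ lies in the interior of the chart.

At $\eps=0$ the zero energy level is the cone $\Im(\bar QP)=0$. Its points are $\zeta=e^{i\theta}(r,v)$, where $(r,v)\in\R^2$ is determined up to sign. On this cone $X$ induces the Duffing system
\begin{equation}\label{eq:duffing}
\dot r=v,\qquad \dot v=r-2r^3 .
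\end{equation}
The level $K=0$ of \eqref{eq:duffing} is a figure eight, and the levels $K>0$ are periodic orbits surrounding it. Our goal is to turn one of them into a barrier for the full system.

\subsection{Construction of a barrier}

We use the small twist theorem in the following form \cite[Theorem 3]{Moser}.

\begin{theorem}[Moser]\label{thm:moser}
Let $\tau\in C^\infty[\kappa_1,\kappa_2]$ have nowhere vanishing derivative. There exist $l\in\mathbb N$ and $d>0$, independent of $\eps\in(0,1]$, with the following property. Consider a smooth map
\[
(\phi,\kappa)\mapsto\big(\phi+\eps\tau(\kappa)+\eps R_1(\phi,\kappa),\ \kappa+\eps R_2(\phi,\kappa)\big)
\]
on $\R/\mathbb Z\times[\kappa_1,\kappa_2]$, with $\|R_1\|_{C^l}+\|R_2\|_{C^l}\le d$. Suppose that every closed $C^1$ curve $\kappa=g(\phi)$ meets its image. Then one such curve is mapped onto itself.
\end{theorem}

\begin{lemma}[\bf Upper bound]\label{lem:confine}
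Let $\eta\in(0,1)$. If $\eps$ is small enough, every solution on $W^u$ is global and stays in the part $\{K<\eta\}$ of the chart.
\end{lemma}

\begin{proof}
Set $z_\pm:=Q\pm iP$, so that $|z_\pm|^2=|\zeta|^2\mp2\Im(\bar QP)$. Where $z_+\ne0$, define the rotation invariant function
\[
\Pi(\zeta):=z_-\bar z_+/|z_+| .
\]
On the cone we have $\Pi(e^{i\theta}(r,v))=(r-iv)^2/|r-iv|$. This identifies $(\R^2\setminus\{0\})/\pm$ with $\C\setminus\{0\}$, where \eqref{eq:duffing} becomes a smooth vector field $X_0$.

Each level $K=\kappa>0$ is a closed orbit of $X_0$. Its period $T(\kappa)$ is smooth and tends to infinity as $\kappa\downarrow0$. We can therefore choose $0<\kappa_1<\kappa_2<\eta/4$ with $T'\ne0$ on $[\kappa_1,\kappa_2]$. On the union of these closed orbits we use coordinates $(\phi,\kappa)\in\R/\mathbb Z\times(0,\infty)$ in which $X_0=T(\kappa)^{-1}\partial_\phi$.

Consider the section $\Sigma_\eps:=\{E=0,\ z_+\in(0,\infty)\}$, on which $\Pi=z_-$. By \eqref{eq:nf2} and the implicit function theorem, its part over the annulus $\kappa_1/4\le\kappa\le4\kappa_2$ is a graph $z_+=|z_-|+O(\eps)$. Hence $(\phi,\kappa)$ are coordinates on it, and $K=\kappa+O(\eps)$ there.

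Where $|z_+|$ is bounded below, $(\arg z_+)'=1+O(\eps)$. So the section is transverse to the flow, with return time $2\pi+O(\eps)$. By \eqref{eq:rot} and the rotation invariance of $\Pi$, the return map is $\mathrm{id}+2\pi\eps X_0+O(\eps^2)$. That is,
\begin{equation}\label{eq:return}
\mathcal P_\eps(\phi,\kappa)=\Big(\phi+\frac{2\pi\eps}{T(\kappa)},\ \kappa\Big)+O(\eps^2)\qquad\text{on }\mathcal N:=\{\kappa_1/3\le\kappa\le3\kappa_2\}.
\end{equation}

We next check the intersection property. The form $d\varpi$ from \eqref{eq:form} restricts to an area form on the section, because the section is transverse to the flow inside an energy level. It vanishes on any tube of orbits in that level. By Stokes' theorem, $\varpi$ has the same integral over a closed curve $\kappa=g(\phi)$ as over its image. If these two curves were disjoint, they would bound an annulus of zero area, which is impossible.

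Theorem \ref{thm:moser} now applies to \eqref{eq:return} for small $\eps$. It gives a closed graph $\Gamma\subset\{\kappa_1\le\kappa\le\kappa_2\}$ with $\mathcal P_\eps(\Gamma)=\Gamma$. Let $\mathcal N^-$ be the part of $\mathcal N$ strictly below $\Gamma$. Its image is connected, and avoids $\Gamma$ because $\mathcal P_\eps$ is injective. Since $\mathcal P_\eps$ is close to the identity, this image lies below $\Gamma$.

Suppose that $K$ reaches $\eta$ along a solution on $W^u$. Since $K\to0$ at $-\infty$, there is an interval on which $K$ runs from $\kappa_1/2$ to $2\kappa_2$ while staying between these values. On this interval $|z_+|^2=|\zeta|^2+O(\eps)$ is bounded below, and $K'=O(\eps^2)$. The successive intersections with $\Sigma_\eps$ therefore form an orbit segment of $\mathcal P_\eps$ in $\mathcal N$ which starts below $\Gamma$ and ends above it. This contradicts the previous paragraph. So the solution stays in a compact subset of the chart, and is global.
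\end{proof}

It remains to show that every nonzero solution on $W^u$ comes close to $|Q|=1$.

\begin{lemma}[\bf Lower bound]\label{lem:reach}
Let $\beta_n\uparrow2$, and let $u_n$ be nonzero solutions on the corresponding unstable manifolds. Then $\liminf\|u_n\|_\infty/\alpha(\beta_n)\ge1$.
\end{lemma}

\begin{proof}
We pass to a subsequence realizing the lower limit and fix $\rho\in(0,\frac12)$. Let $J:=\Re(\bar QP)$. The remainder in \eqref{eq:nf} is bounded by $C\eps^2|\zeta|$. Hence, for $|\zeta|\le\frac12$ and small $\eps$,
\[
J'\ge\eps\big(|\zeta|^2-2|Q|^4\big)-C\eps^2|\zeta|^2\ge\tfrac\eps4|\zeta|^2\ge\tfrac\eps2|J| .
\]
Since $J(-\infty)=0$, the function $J$ is positive and grows exponentially until $|\zeta|$ first reaches $\rho$. We translate so that this happens at $x=0$.

By \eqref{eq:nf2}, along a further subsequence $\zeta_n(0)\to e^{i\theta}(r_0,v_0)$, with $r_0,v_0\ge0$ and $r_0^2+v_0^2=\rho^2$. The solution of \eqref{eq:duffing} with these data has $K\ge-\rho^2$. It reaches its outer turning point at a finite time $t_0$, where
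\[
r(t_0)^2=\tfrac12\big(1+\sqrt{1+4K}\big)\ge1-2\rho^2 .
\]
Applying Gronwall's inequality to \eqref{eq:rot} in the time $t=\eps_nx$, we get
\[
\Re Q_n(x)=r(t_0)\cos(x+\theta)+o(1)\qquad\text{for }0\le x-t_0/\eps_n\le2\pi .
\]
By \eqref{eq:nf2} the lower limit is at least $\sqrt{1-2\rho^2}$. We conclude by letting $\rho\to0$.
\end{proof}

\section{Analysis of slow waves}\label{sec:slow}

In this section we assume (B) and use the rescaled equation \eqref{eq:w}. We call $x$ a \emph{down-crossing} of $w$ if $w(x)=0$ and $w'(x)<0$.

\subsection{A monotone quantity}

Define $\Psi:=(w')^2-ww''$ and $\Phi:=\Psi'=w'w''-ww'''$.

\begin{lemma}\label{lem:lyap}
There exist $\delta_0,C>0$ such that the following holds for $\delta\le\delta_0$ and every nonzero solution $w$ on $W^u$.
\begin{itemize}
\item[(i)] If $w\ge-3$ on $(-\infty,x]$, then $\Phi$ is positive and nondecreasing there, the zeros of $w$ there are simple, and
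\begin{equation}\label{eq:lyap}
\sup_{(-\infty,x]}w^2+\int_{-\infty}^x\Big((w'')^2+\frac{w_+^2}{\delta}\Big)\le C\,\Phi(x).
\end{equation}
\item[(ii)] We have $\inf_\R w<-3$.
\end{itemize}
\end{lemma}

\begin{proof}
By convexity, $f(u)/u$ is nondecreasing. For $w\ge-3$ and small $\delta$ this gives
\[
wf(w/\delta)\ge\tfrac13|f(-3/\delta)|\,w^2\ge\tfrac3{10}w^2 .
\]
We also have $wf(w/\delta)\ge w_+^2/\delta$. Since $\frac3{10}>\frac14$, there is an absolute constant $c_1>0$ with
\[
\Phi'=(w'')^2+ww''+wf(w/\delta)\ge c_1\big((w'')^2+w^2+w_+^2/\delta\big).
\]
Integration from $-\infty$ and the embedding $H^2\subset L^\infty$ give \eqref{eq:lyap} and $\Phi>0$. At a zero of $w$ we have $w'w''=\Phi>0$, so the zero is simple. This proves (i).

For (ii), suppose that $w\ge-3$ on $\R$. Let $\chi(x):=\sin^4x$. At $0$ and $\pi$ it vanishes to fourth order and $\chi''''+\chi''=24$. Hence $\chi''''+\chi''+\chi/\delta>0$ on $[0,\pi]$ for small $\delta$. If $w$ were positive on $[0,\pi]$, we would get
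\[
0=\int_0^\pi\chi\big(w''''+w''+f(w/\delta)\big)\ge\int_0^\pi w\big(\chi''''+\chi''+\chi/\delta\big)>0 .
\]
By translation, $w$ is not positive on any closed interval of length $\pi$.

Nor is $w$ negative on a half-line $[x_0,\infty)$. Indeed, there we would have $(w''/w)'=-\Phi/w^2\le-\Phi(x_0)/9$. So $w''/w\le-1$ eventually, and Sturm's comparison theorem would produce a zero.

Consequently, $w$ has negative local minima at arbitrarily large $x$. At such a point, \eqref{eq:wenergy} gives $(w'')^2=2\delta F(w/\delta)\le2|w|\le6$, so $\Psi\le3\sqrt6$. This contradicts $\Psi'\ge\Phi(0)>0$ on $[0,\infty)$.
\end{proof}

\subsection{Identification of the limit amplitudes}

\begin{lemma}\label{lem:compact}
Let $\delta_n\to0$ and let $w_n$ be waves of \eqref{eq:w} with $\|w_n\|_\infty\to M<\infty$. Then $M=M_j$ for some $j$.
\end{lemma}

\begin{proof}
Test \eqref{eq:w} against translates of a fixed nonnegative cutoff function. Since $\mu_n\ge0$, we get $\int_I\mu_n\le C$ on all unit intervals $I$. By \eqref{eq:local}, the sequence $w_n$ is bounded in $C^3(\R)$. Together with $\int_I(w_n)_+\le C\delta_n$, this gives $\sup w_n\to0$.

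By Lemma \ref{lem:lyap}(ii), we may thus translate so that $w_n(0)=-\|w_n\|_\infty<-3$ for large $n$. A subsequence converges in $C^2_{\rm loc}$ to a function $w$ with $-M=w(0)\le w\le0$.

Let $I$ be the component of $\{w<0\}$ that contains $0$. There $\mu_n\to0$ locally uniformly, so the convergence holds in $C^4_{\rm loc}(I)$. Passing to the limit in \eqref{eq:w} and \eqref{eq:wenergy}, we find
\[
w''''+w''=1,\qquad w'w'''-\tfrac12(w'')^2+\tfrac12(w')^2-w=0\qquad\text{on }I .
\]
By the first equation, $w=\frac12x^2+a_0+a_1x+a_2\cos x+a_3\sin x$ on $I$. As $w\le0$, the interval $I$ is bounded. Its endpoints are maxima of $w$, so $w=w'=0$ there. The second equation then gives $w''=0$ at the endpoints.

Translate so that $I=(-\ell,\ell)$, which preserves the form of $w$. The odd part $a_1x+a_3\sin x$ vanishes at $\ell$ with its first two derivatives, so $a_1=a_3=0$. The same conditions on the even part give $a_2\cos\ell=1$, $a_2\sin\ell=\ell$ and $a_0=-1-\ell^2/2$. Hence $\ell=\ell_j$ and $w=W_j$ on $I$, for some $j$. Since $w$ attains its minimum $-M$ in $I$, we have $M=M_j$.
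\end{proof}

\subsection{Construction of a shooting path}

As $\delta\to0$, solutions leave the origin through increasingly rapid oscillations. The next lemma shows that they emerge from these oscillations with all the data $(p,q,s)\approx(0,0,s)$, $s>0$.

\begin{lemma}\label{lem:path}
Let $0<s_-<s_+$ and $\eta>0$. For all sufficiently small $\delta$ there is a continuous path in $\mathcal S$ along which $s$ runs from $s_-$ to $s_+$ within $[s_-,s_+]$, and
\[
|p|+|q|+\sup_{x\le0}|w(x)|\le\eta .
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of data $(p,q,s)$ of solutions on $W^u$ which have a down-crossing at $0$ and satisfy $w\ge-2$ on $(-\infty,0]$. For such data $pq=\Phi(0)>0$, so $\mathcal G\subset\mathcal S$.

\emph{Step 1: for fixed $\delta\le\delta_0$, there is a path $\sigma:(-\infty,T]\to\mathcal G$ with $\sigma(-\infty)=0$, whose endpoint satisfies $\min_{x\le0}w=-2$.}

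The unstable eigenvalues are not real. So the local unstable manifold is a graph over the $(w,w')$-plane, and the flow on it is a focus. A short ray $\{w=0,\ w'<0\}$ in this manifold lies in $\mathcal G$. We parametrize it by $\sigma(t)$, $t\le1$, so that $\sigma(-\infty)=0$ and so that $\sigma(0)$ and $\sigma(1)$ are consecutive down-crossings of one solution.

For $t\in[0,1]$, let $w^t$ be the solution with data $\sigma(t)$ at $0$. Let $0=x_0(t)<x_1(t)<\dots$ be its down-crossings in $[0,\infty)$ before it first reaches $-3$. By Lemma \ref{lem:lyap} there are finitely many. Let $D\subset[0,\infty)$ consist of the numbers $t+j$ for which $x_j(t)$ exists. For these, let $\sigma(t+j)$ be the data of $w^t$ at $x_j(t)$, and set
\[
m(t+j):=\min_{x\le x_j(t)}w^t(x).
\]
The definitions are consistent at integers, since $w^1$ is a translate of $w^0$. As all zeros involved are simple, $D$ is relatively open and $\sigma,m$ are continuous on it.

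Let $T$ be the supremum of those $t$ for which $[0,t]\subset D$ and $m>-2$ on $[0,t]$. Then $1\le T<\infty$, because large integers do not belong to $D$. We claim that $T\in D$.

Write $T=t_*+j$ with $t_*\in(0,1]$, and let $y$ be the first point where $w^{t_*}=-5/2$. For $t$ slightly below $t_*$ we have $w^t(y)<-2$, so $x_j(t)<y$. The zeros of $w^{t_*}$ in $[0,y]$ are simple, so $w^t$ and $w^{t_*}$ have equally many down-crossings there. Hence $x_j(t_*)$ exists, which proves the claim. The maximality of $T$ now gives $m(T)=-2$.

\emph{Step 2: if $\delta_n\to0$ and $(p_n,q_n,s_n)\in\mathcal G$ is bounded, then}
\[
p_n\to0,\qquad q_n\to0,\qquad \sup_{x\le0}|w_n|\to0,\qquad \liminf s_n\ge0 .
\]
Indeed, $\Phi(0)=p_nq_n$ is bounded. So \eqref{eq:lyap} gives $\int_{-\infty}^0(w_n)_+^2\to0$ and, by Taylor's formula, $w_n(-x)\ge|p_n|x-Cx^{3/2}$ for $x\ge0$. These two facts force $p_n\to0$. Then $\Phi(0)\to0$, and \eqref{eq:lyap} gives $\sup_{x\le0}|w_n|\to0$. Finally, \eqref{eq:wenergy} at $x=0$ reads
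\[
q_n^2=p_n^2+2|p_n|s_n .
\]
Thus $q_n\to0$ and $s_n\ge-|p_n|/2$.

\emph{Step 3: conclusion.} Since $m(T)=-2$, Step 2 implies that $|\sigma(T)|\to\infty$ as $\delta\to0$. Stop the path when $|\sigma|$ first equals $s_++1$. By Step 2, the required smallness holds on the stopped path for small $\delta$, and $s>s_+$ at its end. Since $s\to0$ at its beginning, it contains the required subpath.
\end{proof}

We can now find a true wave near each limit profile.

\begin{lemma}\label{lem:exist}
Let $j\ge1$. For every sufficiently small $\delta$, equation \eqref{eq:w} has an even wave, and these waves converge uniformly to $W_j$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $s_\pm:=\ell_j\pm\rho$ and $I:=[0,\ell_j+2\rho]$. We fix $\rho>0$ so small that $\ell_j$ is the only zero of $\sin s-s\cos s$ in $[s_-,s_+]$. This zero is simple. Since $w_{\ell_j}(\ell_j)<0$, we may also arrange that $w_{s_-}<0$ on $I\setminus\{0\}$.

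Take the paths of Lemma \ref{lem:path}, with $\eta\to0$ as $\delta\to0$. All limits below are uniform along the path. By \eqref{eq:compare} we have $w\le w_s\le w_{s_-}$ on $I$. Dominated convergence gives $\int_I\mu\to0$, and \eqref{eq:voc} gives $w-w_s\to0$ in $C^3(I)$.

The function
\begin{equation}\label{eq:G}
w'(x)+w'''(x)=p-s+\int_0^x(1-\mu)
\end{equation}
has positive derivative on $I\setminus\{0\}$. It therefore has a unique zero $x_*=s+o(1)$ in $I$, which varies continuously along the path. At this point
\[
w'''(x_*)=w_s'''(s)+o(1)=\sin s-s\cos s+o(1).
\]
The right-hand side has opposite signs at the two ends of the path. So \eqref{eq:sym} holds at some point of the path, necessarily with $s=\ell_j+o(1)$.

For that point, $w(x_*+\cdot)$ is an even wave. We have $w\to0$ uniformly on $(-\infty,0]$ and $w\to w_{\ell_j}$ uniformly on $I$. Hence the wave converges uniformly to $W_j$.
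\end{proof}

\section{Construction of large waves}\label{sec:large}

In this section $f(u)=e^u-1$, so that $\mu=e^{w/\delta}$. We follow a path in $\mathcal S$ through one trough and one crest, and show that it returns to $\mathcal S$ on a larger scale. The first two lemmas concern sequences of solutions of \eqref{eq:w}, with the index omitted. In both, $\delta$ may vary arbitrarily in $(0,1]$.

\begin{lemma}[\bf Troughs]\label{lem:trough}
Let $w$ have data $(0,p,q,-s)$ at $0$, where $s\to\infty$, $p,q<0$ and $p,q=o(s)$. Put $L:=s-p$.
\begin{itemize}
\item[(i)] We have $w<0$ on $(0,2L-3]$. In this interval $w'+w'''$ has a unique zero $x_*$, which is simple. It satisfies $w(x_*)\le-s$ and $w'''(x_*)=-s\cos L+o(s)$.
\item[(ii)] Suppose that $2L\equiv\vartheta+\sin\vartheta \pmod{2\pi}$ with $\vartheta\in[0,\frac\pi2]$. Then $w$ has a first positive zero. There $w'=(1+\cos\vartheta+o(1))s$ and $|w''|,|w'''|\le2s$.
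\end{itemize}
\end{lemma}

\begin{proof}
Formula \eqref{eq:voc} reads
\begin{equation}\label{eq:long}
w(x)=\frac{x^2}2-Lx+s\sin x+(q-1)(1-\cos x)-\int_0^xk(x-y)\mu(y)\,dy .
\end{equation}
On $[3,2L-3]$ we have $Lx-x^2/2\ge3L-\frac92\ge2s$, so $w\le-s$. On $(0,3]$ we have $w\le w_s<0$, and $w_s\to-\infty$ pointwise. Since $\mu\le e^w$ where $w\le0$, it follows that
\[
\int_0^{2L-3}\mu\to0 .
\]
Now \eqref{eq:G} gives a unique simple zero $x_*=L+o(1)$. Differentiating \eqref{eq:long} three times completes the proof of (i).

Next let $x=2L+t$ with $|t|\le3$. Up to the first positive zero of $w$ we have $\mu\le1$. So the integral in \eqref{eq:long} and its first three derivatives are $o(s)$, and
\[
s^{-1}w(2L+t)=t+\sin(\vartheta+\sin\vartheta+t)+o(1)\qquad\text{in }C^3 .
\]
The leading term is strictly increasing in $t$. It vanishes at $t=-\sin\vartheta$, with slope $1+\cos\vartheta\ge1$. This proves (ii).
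\end{proof}

\begin{lemma}[\bf Crests]\label{lem:crest}
There is an absolute constant $C_*>0$ with the following property. Let $w(0)=0$, $w'(0)=V\to\infty$ and $|w''(0)|,|w'''(0)|\le3V$. Then $w$ has a first positive zero, and its data $(0,p,q,-s)$ there satisfy
\[
p,q<0,\qquad s=(C_*+o(1))\,V^3/\delta^2,\qquad p,q=o(s).
\]
\end{lemma}

\begin{proof}
Let $\nu:=\delta/V$ and define $\Lambda$ by $e^{-\Lambda}=\nu^4/\delta$. Then $\nu^4\le e^{-\Lambda}\le\nu^3$, so $\Lambda\to\infty$ and $\nu\Lambda^4\to0$. The function
\[
Y(\xi):=\delta^{-1}w\big(\nu(\xi+\Lambda)\big)-\Lambda
\]
solves $Y''''+\nu^2Y''=e^{-\Lambda}-e^Y$. At $\xi=-\Lambda$ it has $Y=-\Lambda$, $Y'=1$, $|Y''|\le3\nu$ and $|Y'''|\le3\nu^2$.

With $k_\nu(t):=\nu^{-3}k(\nu t)$, variation of constants gives
\begin{equation}\label{eq:Y}
Y(\xi)=\xi+R(\xi)-\int_{-\Lambda}^\xi k_\nu(\xi-t)e^{Y(t)}\,dt,\qquad \|R\|_{C^3[-\Lambda,\Lambda]}\le C\nu\Lambda^4 .
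\end{equation}
Uniformly on $[0,2\Lambda]$, we have $k_\nu^{(i)}(t)=(1+o(1))\,t^{3-i}/(3-i)!$ for $0\le i\le3$. In particular these four functions are nonnegative, and $Y\le\xi+1$ on $[-\Lambda,\Lambda]$.

By the Arzel\`a-Ascoli theorem and dominated convergence, subsequences of $Y$ converge in $C^3_{\rm loc}(\R)$ to solutions of
\[
Y_\infty(\xi)=\xi-\frac16\int_{-\infty}^\xi(\xi-t)^3e^{Y_\infty(t)}\,dt .
\]
This equation has only one solution. Indeed, any solution satisfies $\xi-e^\xi\le Y_\infty\le\xi$, and among such functions the right-hand side is a contraction in the supremum norm on $(-\infty,-1]$. Uniqueness for $Y_\infty''''=-e^{Y_\infty}$ does the rest. Thus the whole sequence converges.

Since $Y_\infty'\to-\infty$ at $+\infty$, we can fix $\xi_0$ with $Y_\infty'(\xi_0)<-2$. By \eqref{eq:Y}, the function $Y-R$ is concave, so $Y'\le-1$ on $[\xi_0,\Lambda]$. Hence $e^Y\le Ce^{-|\xi|}$ on $[-\Lambda,\Lambda]$, and $C_*:=\int_\R e^{Y_\infty}$ is finite.

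Formula \eqref{eq:Y} also shows that $Y'>0$ on $[-\Lambda,-2]$ and that $Y(\Lambda)\le\Lambda+1-\Lambda^3/C<-\Lambda$. So $Y$ returns to the level $-\Lambda$ at a first point $\xi_1<\Lambda$, and local convergence forces $\xi_1\to\infty$. Differentiating \eqref{eq:Y}, we find that $Y'''(\xi_1)\to-C_*$, while $Y'(\xi_1)$ and $Y''(\xi_1)$ lie in $[-C\Lambda^2,0)$. The lemma follows from $w^{(i)}=\delta\nu^{-i}Y^{(i)}$ for $i=1,2,3$.
\end{proof}

We combine the two lemmas into an induction step.

\begin{definition}
An \emph{$(S,\eta)$-path} is a continuous path in $\mathcal S$ along which $|p|,|q|\le\eta S$ and $s$ runs from $S$ to $2S$ within $[S,2S]$.
\end{definition}

\begin{lemma}\label{lem:induct}
There exist $S_0,\eta_0>0$ such that the following holds for all $\delta\in(0,1]$ and $S\ge S_0$. If an $(S,\eta_0)$-path exists, then \eqref{eq:w} has an even wave with $\min w\le-S$, and an $(S',\eta_0)$-path exists for some $S'\ge2S$.
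\end{lemma}

\begin{proof}
Lemma \ref{lem:trough} holds along every admissible sequence. We can therefore fix $\eta_0\le10^{-2}$ and $S_0\ge10^3$ so that its conclusions hold on every $(S,\eta_0)$-path with $S\ge S_0$, with errors at most $s/100$. We then enlarge $S_0$ so that, for $V\ge S_0/2$, Lemma \ref{lem:crest} holds with relative error at most $1/100$ in $s$, with $|p|,|q|\le\eta_0s/2$, and with $s\ge4V$.

Along the path, $L$ covers the interval $[(1+\eta_0)S,2S]$, so $\cos L$ takes both values $\pm1$. By Lemma \ref{lem:trough}(i), the continuous function $w'''(x_*)$ vanishes somewhere on the path. There \eqref{eq:sym} holds, and a translate of $w$ is the required wave.

Next choose a subpath on which $2L$ runs through $[2\pi n,\,2\pi n+\frac\pi2+1]$ from one end to the other, for some integer $n$. On it $\vartheta$ runs from $0$ to $\frac\pi2$, and $|s-\pi n|\le\pi n/50$. By Lemma \ref{lem:trough}(ii), the slope $V$ at the first positive zero is at least $0.99s$. It is at least $1.9\pi n$ at one end of the subpath and at most $1.1\pi n$ at the other.

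We apply Lemma \ref{lem:crest} at this zero. Both zeros are simple, so the data at the next down-crossing form a continuous path in $\mathcal S$. On the new path, $s\ge2S$ and $|p|,|q|\le\eta_0s/2$. The values of $s$ at its ends differ by a factor of at least $\frac{0.99}{1.01}(1.9/1.1)^3>2$. Hence, suitably oriented, it contains an $(S',\eta_0)$-path with $S'\ge2S$.
\end{proof}

\section{Results}\label{sec:results}

We now collect the consequences of the preceding lemmas, starting with fast waves.

\begin{theorem}\label{thm:fast}
Assume (A) and let $\eta>0$. There exists $\beta_\eta<2$ such that, for $\beta\in(\beta_\eta,2)$, every nonzero solution of \eqref{eq:ODE} which tends to $0$ at $-\infty$ or at $+\infty$ is global and satisfies
\[
(1-\eta)\sqrt{\frac{8(2-\beta)}{\gamma}}\le\|u\|_\infty\le(1+\eta)\sqrt{\frac{8(2-\beta)}{\gamma}} .
\]
In particular, $\|u\|_\infty/\sqrt{2-c^2}\to\sqrt{72/5}$ as $c\uparrow\sqrt2$, uniformly over all waves of \eqref{eq:SB}.
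\end{theorem}

\begin{proof}
We may assume that $\eta<1$ and, by reversibility, that the solution lies on $W^u$. Lemma \ref{lem:confine} gives $|Q|^4-|Q|^2<\eta$, so $|Q|<1+\eta/2$. The upper bound follows from \eqref{eq:nf2}, and the lower bound from Lemma \ref{lem:reach}. For \eqref{eq:SB} we have $a=\frac12$ and $b=\frac16$, so $8/\gamma=72/5$.
\end{proof}

Hypothesis (A) cannot be dropped. For $f(u)=\max\{u,-1\}$ we have $\gamma=0$, and every wave has amplitude greater than $1$, since the linear equation has no waves.

Theorem \ref{thm:fast} requires decay at one end only. It therefore also excludes connections to distant states.

\begin{theorem}\label{thm:kink}
There exists $\lambda_0<\sqrt8$ such that \eqref{eq:SH} has no kink for any $\lambda\in(\lambda_0,\sqrt8)$. More precisely, as $\lambda\uparrow\sqrt8$,
\[
\|U-1\|_\infty=(1+o(1))\sqrt{2-\lambda/\sqrt2},
\]
uniformly over all nonconstant solutions which tend to $1$ at $-\infty$ or at $+\infty$.
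\end{theorem}

\begin{proof}
Write $U(y)=1+u(2^{1/4}y)$. Then $u$ solves \eqref{eq:ODE} with $\beta=\lambda/\sqrt2$ and $f(u)=u+\frac32u^2+\frac12u^3$. Here $\gamma=8$, so Theorem \ref{thm:fast} gives the estimate. A kink would have $\|U-1\|_\infty\ge2$.
\end{proof}

We turn to slow waves. The next theorem covers both the exponential and the piecewise linear model. The profiles $W_j$ and the numbers $M_j$ are defined in \eqref{eq:profiles}.

\begin{theorem}\label{thm:slow}
Assume (B).
\begin{itemize}
\item[(i)] If $u_n$ are waves with speeds $c_n\to0$, then every finite limit point of $c_n^4\|u_n\|_\infty$ is one of the numbers $M_j$.
\item[(ii)] For each $j$ and every sufficiently small $c$ there is an even wave $u_{j,c}$, and $c^4u_{j,c}(\cdot/c)\to W_j$ uniformly on $\R$ as $c\to0$.
\end{itemize}
Consequently,
\[
\lim_{c\to0}\ c^4\inf\{\|u\|_\infty:\ u\text{ is a wave of speed }c\}=\tfrac12\Big(1+\sqrt{1+\ell_1^2}\Big)^2 .
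\]
\end{theorem}

\begin{proof}
Parts (i) and (ii) are Lemmas \ref{lem:compact} and \ref{lem:exist} in the original variables. Since $M_1$ is the smallest of the $M_j$, part (i) shows that the lower limit is at least $M_1$. Part (ii) with $j=1$ shows that the upper limit is at most $M_1$.
\end{proof}

Our last result shows that the a priori bound of Theorem \ref{thm:fast} has no analogue at small speeds.

\begin{theorem}\label{thm:large}
There exists $c_0>0$ such that, for every $c\in(0,c_0)$, equation \eqref{eq:SB} has a sequence of even waves $u_n$ with $\min u_n\to-\infty$.
\end{theorem}

\begin{proof}
Let $S_0$ and $\eta_0$ be as in Lemma \ref{lem:induct}. They do not depend on $\delta$. Lemma \ref{lem:path}, with $s_-=S_0$ and $s_+=2S_0$, provides an $(S_0,\eta_0)$-path for all small $\delta=c^4$. Fix such a $\delta\le1$. Applying Lemma \ref{lem:induct} repeatedly, we obtain even waves with $c^4\min u_n\le-2^nS_0$.
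\end{proof}

\begin{remark}
The thresholds $\beta_\eta$, $\lambda_0$ and $c_0$ are not explicit. We do not determine the supremum of the $\lambda<\sqrt8$ for which kinks exist, nor the full set of speeds at which the waves of \eqref{eq:SB} are bounded.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:nf}]
Let $\omega:=\sqrt{1-\eps^2}$ and $g(u):=f(u)-u$. We have the factorization
\[
\partial^4+\beta\partial^2+1=\big((\partial-i\omega)^2-\eps^2\big)\big((\partial+i\omega)^2-\eps^2\big).
\]
Introduce the linear coordinates
\[
A:=-\frac{u''-u+2i\omega u'}{4\eps},\qquad B:=-\frac{u'''+\frac\beta2u'+i\omega(u''+u)}{4\eps^2}.
\]
Then $u=2\eps\Re A-2\eps^2\omega^{-1}\Im B$, and \eqref{eq:ODE} and \eqref{eq:energy} become
\[
A'=i\omega A+\eps B,\qquad B'=i\omega B+\eps A+\frac{g(u)}{4\eps^2},\qquad E=-\frac{8\eps^3}{\omega}\Im(\bar AB)+\int_0^ug .
\]
On bounded sets of $(A,B)$, Taylor's formula gives
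\begin{align*}
\frac{g(u)}{4\eps^2}&=a(\Re A)^2+\eps\big(2b(\Re A)^3-2a\Re A\,\Im B\big)+O(\eps^2),\\
-\frac{E}{8\eps^3}&=\Im(\bar AB)-\frac a3(\Re A)^3+O(\eps).
\end{align*}

To remove the quadratic term, set $B=\tilde B+h(A)$, where
\[
h(A):=ia\Big(-\frac{A^2}4+\frac{|A|^2}2+\frac{\bar A^2}{12}\Big).
\]
Writing $Dh$ for the real derivative, we have
\[
Dh(A)[iA]-ih(A)=a(\Re A)^2,\qquad \Im\big(\bar Ah(A)\big)=\frac a3(\Re A)^3 .
\]
Hence $-E/(8\eps^3)=\Im(\bar A\tilde B)+O(\eps)$. Moreover, $z:=(A,\tilde B)$ satisfies $z'=iz+\eps Z(z)+O(\eps^2)$, with
\[
Z_1=\tilde B+h,\qquad Z_2=A+2b(\Re A)^3-2a\Re A\,\Im(\tilde B+h)-Dh[\tilde B+h].
\]

Say that a monomial in $z,\bar z$ has weight $n$ if it is multiplied by $e^{in\theta}$ under $z\mapsto e^{i\theta}z$. The operator $H\mapsto DH[iz]-iH$ multiplies such a monomial by $i(n-1)$. Therefore a polynomial substitution $z\mapsto z+\eps H(z)$ with $H(0)=0$ removes from $Z$ all monomials of weight different from $1$. On any fixed ball it is a diffeomorphism for small $\eps$.

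Quadratic monomials have even weight. So the only nonlinear term that survives is $|A|^2A$ in $Z_2$. Using $\Im h=\frac a2|A|^2-\frac a{12}(A^2+\bar A^2)$, the contributions to its coefficient are
\begin{align*}
\tfrac34b&\quad\text{from }2b(\Re A)^3,\\
-\tfrac5{12}a^2&\quad\text{from }-2a\Re A\,\Im h,\\
-\big(\tfrac38+\tfrac14+\tfrac1{72}\big)a^2&\quad\text{from }-Dh[h]=-h\,\partial_Ah-\bar h\,\partial_{\bar A}h .
\end{align*}
Their sum is $\frac34b-\frac{19}{18}a^2=-\gamma/4$. The coordinates $\zeta:=\sqrt{\gamma/8}\,(z+\eps H(z))$ thus satisfy \eqref{eq:nf}. They also satisfy \eqref{eq:nf2}, since $2\eps\sqrt{8/\gamma}=\alpha(\beta)$. All the substitutions fix the equilibrium, so the remainder vanishes at $\zeta=0$.
\end{proof}

\end{document}
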